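\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Om}}
\newcommand{\io}{\int_{\Om}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tmax}{T_{max}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Persistent hot spots and the sharp clearance threshold in a virus infection model with saturated chemotaxis}
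\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that chemotaxis can sustain a virus infection even if the basic reproduction number is far below one, and we identify the threshold that takes its place. The system is
\begin{align*}
 u_t&=d_u\na\cdot\Big(\na u-\chi\frac{u}{(1+u)^{\alpha}}\na v\Big)-uw+\mu_u(\kappa-u),\\
 v_t&=\Delta v+uw-v,\\
 w_t&=d_w\Delta w-\mu_w w+\beta v,
\end{align*}
with arbitrary positive coefficients and Neumann conditions in $\Om\subset\R^n$, $n\le3$. A Green function defines a number $R_*$ larger than $R_0=\beta\kappa/\mu_w$. If $R_*\le1$, then every global solution clears the infection, for all $\chi$ and $\alpha$. In intervals, rectangles and cuboids this is sharp for all $\alpha\in[0,1]$ with $\alpha>1-\frac2n$: if $R_*>1$ and $\chi$ is large, then an open set of initial data leads to global bounded solutions which keep a hot spot of infection for all times. We also find the sharp threshold for radial solutions in balls. In sufficiently large domains of these kinds, the infection can persist for any prescribed $R_0>0$.\\[1mm]
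\textbf{Math Subject Classification (2020):} 35Q92, 35B40, 35B25, 35B36, 35K57, 92C17
\end{abstract}

\section{Introduction}
The central prediction of the ODE models of virus dynamics (\cite{nowak_may}) is a threshold. An infection dies out if the basic reproduction number $R_0$ is at most one, and it becomes chronic otherwise (\cite{korobeinikov}; for the consequences for therapy see \cite{bonhoeffer}). In tissue, however, HIV infection is concentrated in foci. To explain these hot spots, Stancevic, Angstmann, Murray and Henry \cite{stancevic} let healthy cells be attracted by infected ones. With the sensitivity
\[
 S(u)=\frac{u}{(1+u)^{\alpha}},\qquad \alpha\ge0,
\]
of Hu and Lankeit \cite{hu_lankeit}, their model can be rescaled to
\begin{subequations}\label{sys}
\begin{align}
 u_t&=d_u\na\cdot\big(\na u-\chi S(u)\na v\big)-uw+\mu_u(\kappa-u),\label{sys:u}\\
 v_t&=\Delta v+uw-v,\label{sys:v}\\
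 w_t&=d_w\Delta w-\mu_w w+\beta v,\label{sys:w}\\
 &\partial_\nu u|_{\partial\Om}=\partial_\nu v|_{\partial\Om}=\partial_\nu w|_{\partial\Om}=0,\\
 &u(\cdot,0)=u_0\ge0,\quad v(\cdot,0)=v_0\ge0,\quad w(\cdot,0)=w_0\ge0,
\end{align}
\end{subequations}
with positive constants $d_u,d_w,\mu_u,\mu_w,\beta,\kappa,\chi$. Here $u$, $v$ and $w$ are the densities of healthy cells, infected cells and virus particles, and $R_0=\beta\kappa/\mu_w$. The simulations in \cite{stancevic} mainly concern $\alpha=0$ in an interval and $\alpha=1$ in a square. It is suggested there (\cite[Sec.~12]{stancevic}) that hot spots might maintain an infection against a growing immune response. Yet the linear analysis in that paper produces patterns only for $R_0>1$. For $R_0<1$ the infection-free state $(\kappa,0,0)$ is linearly stable, however large $\chi$ is.

Most of the analytical work on \eqref{sys} concerns boundedness. It was proved in \cite{hu_lankeit} for sufficiently large $\alpha$, and the admissible range was enlarged in \cite{winkler}. Saturated conversion and nonlinear diffusion are treated in \cite{fuest,wang_wang,bai_li_liu_luo}, and blow-up in partly elliptic simplifications in \cite{tao_winkler,wang_wang}. Less is known about the fate of the infection. Bellomo and Tao \cite{bellomo_tao} proved clearance under a smallness condition, after replacing $uw$ by a term that is bounded with respect to $u$. Bellomo, Painter, Tao and Winkler \cite{BPTW} obtained global solutions for small $\chi$, together with stabilization results which indicate that $R_0$ keeps its decisive role; see also \cite{pan_wang_hu}. To our knowledge it has remained open whether $R_0<1$ forces clearance when the attraction is strong. We show that it does not, and we determine what does.

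Two difficulties have to be overcome. As explained in \cite{hu_lankeit}, the Lyapunov function of the ODE is of no help in the presence of both chemotaxis and the source $uw$. A proof of clearance for all $\chi$ therefore has to do without any information on $u$ beyond its mass. A proof of persistence, in turn, cannot rely on an instability of $(\kappa,0,0)$. It has to follow a large, concentrated solution of a fully parabolic system for all times.\\

Throughout, $n\in\{1,2,3\}$, and $\Om\subset\R^n$ is either a bounded, smooth domain or a \emph{box} $\prod_{i=1}^n(0,L_i)$. In a box, classical solutions are those whose even periodic extensions are classical solutions. We use the Neumann realizations of
\[
 A:=1-\Delta\qquad\text{and}\qquad B:=\beta^{-1}(\mu_w-d_w\Delta).
\]
Let $(e_k)$ be an orthonormal basis of Neumann eigenfunctions, with $-\Delta e_k=\lambda_ke_k$. Since $n\le3$, the Green function of $AB$,
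\[
 G(x,y)=\sum_k\frac{\beta\,e_k(x)e_k(y)}{(1+\lambda_k)(\mu_w+d_w\lambda_k)},
\]
is continuous and positive on $\Ombar\times\Ombar$. We define
\begin{equation}\label{def:R}
 R(x):=\kappa|\Om|\,G(x,x),\qquad R_*:=\max_{x\in\Ombar}R(x).
\end{equation}
Thus $R(x)$ is the reproduction number that results if all healthy cells sit at $x$. The constant eigenfunction alone contributes $R_0$, so that $R_*>R_0$. We say that a global solution \emph{clears the infection} if
\[
 \io v(\cdot,t)+\io w(\cdot,t)\to0\qquad\text{as }t\to\infty.
\]

\begin{theorem}\label{thm:clear}
Let $\alpha\ge0$, $\chi>0$ and $R_*\le1$. Then every global classical solution of \eqref{sys} clears the infection, at an exponential rate if $R_*<1$. If the solution is bounded, it converges to $(\kappa,0,0)$ uniformly in $\Om$. For radial solutions in a ball centred at $0$, the same holds with $R(0)$ in place of $R_*$.
\end{theorem}

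Our main result is a converse. It applies to the exponents
\begin{equation}\label{cond:alpha}
 0\le\alpha\le1,\qquad \alpha>1-\frac2n,
\end{equation}
which include both of the above cases from \cite{stancevic}. Let $C^2_N(\Ombar):=\{\varphi\in C^2(\Ombar):\partial_\nu\varphi=0\text{ on }\partial\Om\}$.

\begin{theorem}\label{thm:persist}
Let $\Om$ be a box, or a bounded, smooth domain with $0\in\Om=-\Om$. Assume \eqref{cond:alpha} and $R(0)>1$. Then there are $\chi_0>0$ and $C>0$ such that for each $\chi\ge\chi_0$ there is a nonempty set $\mathcal O\subset(C^2_N(\Ombar))^3$ of positive initial data with the following properties. For a box, $\mathcal O$ is open; for a smooth domain, it is open in the subspace of even triples. Every solution of \eqref{sys} starting in $\mathcal O$ is global and bounded, and satisfies
\begin{equation}\label{eq:main}
 \Big\|w(\cdot,t)-\mu_u\big(R(0)-1\big)\frac{G(\cdot,0)}{G(0,0)}\Big\|_{L^\infty(\Om)}
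 +\Big|\io u(\cdot,t)-\frac1{G(0,0)}\Big|+\io|x|\,u(x,t)\,dx\le C\chi^{-\frac14}
\end{equation}
as well as $w(\cdot,t)\ge\frac1C$ in $\Om$, for all $t\ge0$.
\end{theorem}

In a box the eigenfunctions are products of cosines, so $R$ is maximal at the corner $0$, and
\begin{equation}\label{eq:box}
 R_*=R(0)=R_0\sum_{k\in\Z^n}\frac1{(1+\lambda_k)\big(1+\frac{d_w}{\mu_w}\lambda_k\big)},\qquad \lambda_k=\pi^2\sum_{i=1}^n\frac{k_i^2}{L_i^2}.
\end{equation}
The two theorems therefore leave no gap.

\begin{cor}\label{cor:sharp}
Assume \eqref{cond:alpha}.
\begin{enumerate}
\item[(i)] In a box, all global solutions clear the infection for every $\chi>0$ if and only if $R_*\le1$.
\item[(ii)] In a ball centred at $0$, all global radial solutions clear the infection for every $\chi>0$ if and only if $R(0)\le1$.
\item[(iii)] However small $R_0>0$ is, Theorem \ref{thm:persist} applies in all sufficiently large dilates of a given box or ball.
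\end{enumerate}
\end{cor}

The failure of $R_0$ as a threshold is caused neither by symmetry nor by saturation. The hypothesis of the next statement holds for generic domains (\cite[Ch.~6]{henry}).

\begin{prop}\label{prop:generic}
Let $\alpha\ge0$, and let $\Om$ be a bounded, smooth domain with infinitely many simple Neumann eigenvalues. Then there are $R_1\in(0,1)$ and $\chi_1>0$ such that \eqref{sys} has a positive steady state whenever $\chi\ge\chi_1$ and $\kappa$ is such that $R_1\le R_0\le1$.
\end{prop}

\begin{remark}
The gap between $R_0$ and $R_*$ can be wide. The parameters and the square used in \cite[Secs.~9 and 11]{stancevic} correspond to $L_1^2=L_2^2=\frac{50}3$ and $\frac{d_w}{\mu_w}=\frac1{750}$. By Poisson summation, the sum in \eqref{eq:box} exceeds the corresponding integral, whence $R_*\ge\frac{50}{3\pi}\log(750)\,R_0>35R_0$.

Our proof gives no explicit value of $\chi_0$, and $\mathcal O$ depends on $\chi$. We do not claim that the solutions in Theorem \ref{thm:persist} converge to a steady state, or that $R_*$ is sharp in every domain.
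\end{remark}

Theorem \ref{thm:clear} follows from a Lyapunov functional that does not involve $u$ (Section \ref{sec:clear}). For Theorem \ref{thm:persist} we work on three scales. In the core of the hot spot, \eqref{sys} resembles a quasilinear Keller--Segel system in $\R^n$, for which we prove a Liouville theorem in Section \ref{sec:profile}. The strength of the hot spot obeys a renewal equation of the type introduced in \cite{kermack_mckendrick}. Outside the core, a supersolution shows that newly supplied cells are swept inwards before they can aggregate elsewhere. Section \ref{sec:apriori} combines these three ingredients, and Section \ref{sec:generic} contains the proof of Proposition \ref{prop:generic}.

For one-dimensional Keller--Segel systems with two components, the stability of spikes under strong attraction has been studied by spectral methods (\cite{chen_et_al,kong_wei_xu}). We avoid linearizing in the core, where the limit profile has a free boundary if $\alpha>0$. The idea of obtaining stability from compactness and a Liouville theorem is familiar from other equations, see e.g.\ \cite{martel_merle}.

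\section{Clearance of the infection}\label{sec:clear}
For a solution of \eqref{sys} we write
\[
 m(t):=\io u(\cdot,t),\qquad q(t):=\io (uw)(\cdot,t).
\]
Integration of the equations gives
\begin{equation}\label{eq:masses}
 m'=\mu_u(\kappa|\Om|-m)-q,\qquad \frac d{dt}\io v=q-\io v,\qquad \frac d{dt}\io w=\beta\io v-\mu_w\io w.
\end{equation}

\subsection{A Lyapunov functional}
We measure $v$ in a norm of negative order. Then $u$ enters only through its mass.

\begin{lemma}\label{lem:lyap}
Let $(u,v,w)$ be a global classical solution of \eqref{sys}. Put $z:=B^{-1}v$, $[\varphi]^2:=\io A\varphi\,B\varphi$ and $g:=\max_{x\in\Ombar}G(x,x)$. Then
\begin{equation}\label{eq:lyap}
 \frac d{dt}\Big\{\io vz+\frac1\beta\io wAw\Big\}\le-\big(1-g\,m(t)\big)\big([z]^2+[w]^2\big)\qquad\text{on }(0,\infty).
\end{equation}
For radial solutions in a ball centred at $0$, this holds with $g:=G(0,0)$.
\end{lemma}
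\begin{proof}
Expansion in eigenfunctions shows that $[\,\cdot\,]$ is a Hilbert norm on the domain of $A$, and that
\begin{equation}\label{eq:point}
 |\varphi(x)|^2\le G(x,x)\,[\varphi]^2\qquad\text{for all }x\in\Ombar.
\end{equation}
Hence $\norm[\infty]{\varphi}^2\le g[\varphi]^2$. If $\varphi$ is radial in a ball, only radial eigenfunctions occur. These are spherical means of plane waves, so $|e_k(x)|\le|e_k(0)|$, and we may take $g=G(0,0)$. Since $v_t=-Av+uw$ and $w_t=\beta(Bz-Bw)$,
\begin{align*}
 \frac12\frac d{dt}\io vz&=-[z]^2+\io uwz\le-[z]^2+g\,m\,[z][w],\\
 \frac1{2\beta}\frac d{dt}\io wAw&=\io Aw\,Bz-[w]^2\le[z][w]-[w]^2.
\end{align*}
We add these inequalities and use $2[z][w]\le[z]^2+[w]^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clear}}
In the borderline case we also need the loss of healthy cells that is caused by the infection.

\begin{proof}[Proof of Theorem \ref{thm:clear}]
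Let $g$ be as in Lemma \ref{lem:lyap}, so that $g\kappa|\Om|\le1$. By \eqref{eq:masses},
\[
 m(t)=\kappa|\Om|+\big(m(0)-\kappa|\Om|\big)e^{-\mu_ut}-I(t),\qquad I(t):=\int_0^te^{-\mu_u(t-s)}q(s)\,ds.
\]
The functional in \eqref{eq:lyap} is at most a multiple of $[z]^2+[w]^2$, and at least a positive multiple of $(\io v)^2+(\io w)^2$. If $g\kappa|\Om|<1$, exponential decay follows.

In general, we claim that $\int_t^{t+1}q\to0$. This is clear if the nondecreasing function $e^{\mu_ut}I(t)$ is bounded. Otherwise $m\le\kappa|\Om|-\frac12I$, and thus $1-gm\ge\frac g2I$, for large $t$. Then \eqref{eq:lyap} shows that $I\cdot(\io v)^2$ is integrable over $(0,\infty)$. On $[t+1,t+2]$, both $I$ and $\io v$ are bounded below by a fixed positive multiple of $\int_t^{t+1}q$. The claim follows, and \eqref{eq:masses} yields clearance.

If the solution is bounded, then $v(\cdot,t)$ and $w(\cdot,t)$ are bounded in $C^{3/2}(\Ombar)$ for $t\ge1$, and therefore tend to zero in $C^1(\Ombar)$. The variation-of-constants formula for $u-\kappa$ now shows that $u\to\kappa$ uniformly.
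\end{proof}

\section{The profile of a hot spot}\label{sec:profile}
In this section we assume \eqref{cond:alpha} and fix $a>0$ and $m_*>0$. Spatial integrals extend over $\R^n$ unless indicated otherwise. Let $\Gamma_\sigma$ be the heat kernel of $\R^n$, and let $N(y)$ be $-\frac{|y|}2$, $-\frac1{2\pi}\log|y|$ or $\frac1{4\pi|y|}$ for $n=1,2,3$. Note that
\begin{equation}\label{eq:GammaN}
 \int_0^\infty\na\Gamma_\sigma\,d\sigma=\na N,\qquad \int_0^\infty|\na\Gamma_\sigma|\,d\sigma=|\na N|.
\end{equation}

\subsection{Stationary profiles}
Let $h(s):=s^\alpha/\alpha$ if $\alpha>0$ and $h(s):=\log s$ if $\alpha=0$, and let $\Psi(s):=\int_0^sh$. By $\cC$ we denote the set of continuous $U\ge0$ with $\int U=m_*$ that have compact support (if $\alpha>0$) or decay exponentially (if $\alpha=0$). We put
\[
 \cF(U):=\int\Psi(U)-\frac a2\int U\,N*U,
\]
and call $U\in\cC$ \emph{stationary} if $U^{1+\alpha}\in H^1_{loc}(\R^n)$ and $\na U^{1+\alpha}=(1+\alpha)a\,U\,\na N*U$. By a theorem of Carrillo, Hittmeir, Volzone and Yao \cite[Thm.~2.2]{CHVY}, every stationary $U\in\cC$ is radially symmetric and nonincreasing about some point. The following consequence is essentially known (cf.\ \cite{lieb_yau,CHVY}). We give a proof for our range of exponents.

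\begin{lemma}\label{lem:profile}
There is exactly one even stationary $U_*\in\cC$. It is radial and Lipschitz continuous, and it minimizes $\cF$ in $\cC$. If $\alpha=0$, then $U_*(y)=\frac{am_*^2}8\cosh^{-2}(\frac{am_*y}4)$.
\end{lemma}
\begin{proof}
Let $\alpha=0$, so that $n=1$. Put $M(y):=\int_{-\infty}^yU$ and $P:=\frac a2M(m_*-M)$. Since $N'*U=\frac{m_*}2-M$, stationarity means $M'=P$. Together with $M(0)=\frac{m_*}2$ this gives the stated formula. Moreover,
\[
 \cF(U)=\int(U\log U-U+P)\ge\int U\log P=\int_0^{m_*}\log\Big(\frac a2s(m_*-s)\Big)ds,
\]
with equality if $U=P$.

Now let $\alpha>0$. For $\lambda>0$ let $P_\lambda$ be the radial solution of the Lane--Emden equation $-\Delta P=a(\alpha P)_+^{1/\alpha}$ with $P(0)=\lambda$. It decreases and has a zero, because either $n\le2$, or $n=3$ and $\frac1\alpha<3$. Furthermore, $P_\lambda(y)=\lambda P_1(\lambda^{\frac{1-\alpha}{2\alpha}}y)$. The function $U_\lambda:=(\alpha P_\lambda)_+^{1/\alpha}$ is Lipschitz continuous, and $\na P_\lambda=a\na N*U_\lambda$. Its support does not grow with $\lambda$, and its mass is a constant multiple of $\lambda^{\frac{2-n+n\alpha}{2\alpha}}$. By \eqref{cond:alpha}, exactly one value $\lambda_*$ gives the mass $m_*$, and $U_*:=U_{\lambda_*}$ is stationary. Conversely, an even stationary $U$ is radially nonincreasing about $0$ by the theorem quoted above, and $h(U)-aN*U$ is constant in the ball $\{U>0\}$. Hence $U$ is one of the $U_\lambda$, and so $U=U_*$.

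Given $U\in\cC$, choose a ball $D$ centred at $0$ that contains the supports of $U$ and $U_*$. We minimize $\cF$ among all nonnegative $\tilde U\in L^{1+\alpha}(D)$ of mass $m_*$. The term $\int\tilde U\,N*\tilde U$ is weakly sequentially continuous on this set. It is at most $C\norm[1+\alpha]{\tilde U}$ if $n\le2$, and at most $C\int\tilde U^{4/3}$ if $n=3$, by the Hardy--Littlewood--Sobolev inequality. Thus a minimizer $\tilde U$ exists, and by Riesz's rearrangement inequality we may take it radially nonincreasing. It satisfies $h(\tilde U)=(aN*\tilde U-c)_+$ in $D$ with some $c\in\R$. This implies that $\tilde U$ is bounded: for $n=3$ we obtain successively $N*\tilde U\in L^{12}(D)$, $\tilde U\in L^4(D)$ and $N*\tilde U\in L^\infty(D)$, and for $n\le2$ it is immediate. Therefore $\tilde U=U_\lambda|_D$ for some $\lambda$. Comparing masses, we find $\lambda\ge\lambda_*$. Then $U_\lambda$ is supported in $D$, so that $\lambda=\lambda_*$. Hence $\cF(U_*)\le\cF(U)$.
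\end{proof}

\subsection{A Liouville property}
We next show that an even solution of the limit problem which has been localized throughout its past must equal $U_*$. By an \emph{envelope} we mean a continuous function $\Theta\ge0$ on $\R^n$ that has compact support if $\alpha>0$, and is of the form $Ce^{-c|y|}$ with $c>0$ if $\alpha=0$.

\begin{lemma}\label{lem:liouville}
Let $\Theta$ be an envelope. Let $U$ be uniformly H\"older continuous on $\R^n\times(-\infty,0]$ and even in $y$, with $0\le U(\cdot,\tau)\le\Theta$ and $\int U(\cdot,\tau)=m_*$ for all $\tau\le0$. Suppose that, in the sense of distributions,
\begin{equation}\label{eq:limit}
 U_\tau=d_u\na\cdot(\na U-\Sigma J),\qquad J(\cdot,\tau):=a\int_0^\infty\na\Gamma_\sigma*U(\cdot,\tau-\sigma)\,d\sigma,
\end{equation}
where $\Sigma=U^{1-\alpha}$ if $\alpha<1$, and $\mathbf 1_{\{U>0\}}\le\Sigma\le\mathbf 1_{\{\Theta>0\}}$ if $\alpha=1$. Then $U\equiv U_*$.
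\end{lemma}
\begin{proof}
\emph{Step 1: The potential.} The function $U-U_*$ is even, has integral zero and decays exponentially, uniformly in $\tau$. Its spatial Fourier transform $\zeta(\xi,\tau)$ is therefore bounded in $L^2(\R^n)$ and satisfies $|\zeta|\le C|\xi|^2$. Define $Y$ by
\[
 \hat Y(\xi,\tau):=a\int_0^\infty e^{-\sigma|\xi|^2}\zeta(\xi,\tau-\sigma)\,d\sigma.
\]
Then $|\hat Y|\le C$. We use this for $|\xi|\le1$ and Minkowski's inequality for $|\xi|\ge1$, and find that $Y(\cdot,\tau)$ is bounded in $H^1(\R^n)$. Moreover,
\[
 Y_\tau=\Delta Y+a(U-U_*),\qquad |\hat Y_\tau|\le C|\xi|^2,
\]
and $Y_\tau$ and $\Delta Y$ are square integrable on bounded time intervals. By \eqref{eq:GammaN}, $J=\na V_*+\na Y$ with $V_*:=aN*U_*$. The field $E:=J-a\na N*U$ satisfies $|\hat E|=|\hat Y_\tau|/|\xi|$, so that
\begin{equation}\label{eq:E}
 \norm[2]{E}^2\le C\delta^{n+2}+\delta^{-2}\norm[2]{Y_\tau}^2\qquad\text{for every }\delta>0.
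\end{equation}

\emph{Step 2: The energy.} We use the following renormalized form of the usual Keller--Segel energy:
\begin{align*}
 \cE(\tau)&:=\cF(U)+\frac1{2a}\int|E|^2\\
 &\phantom{:}=\int\Psi(U)-\int UV_*-\int(U-U_*)Y+\frac1{2a}\int|\na Y|^2+\frac12\int U_*V_*.
\end{align*}
It is bounded, and $\cE\ge\cF(U_*)$ by Lemma \ref{lem:profile}. Since $J$ is bounded, $\Sigma J$ is bounded in $L^1(\R^n)\cap L^2(\R^n)$. Hence, locally in time, $U\in L^2(H^1)$ and $U_\tau\in L^2(H^{-1})$. We test \eqref{eq:limit} with $h(U+\delta)-h(\delta)$. As the mass is constant and $\na U=0$ a.e.\ in $\{U=0\}$, we obtain
\[
 \frac d{d\tau}\int\big(\Psi(U+\delta)-\Psi(\delta)\big)=-d_u\int_{\{U>0\}}(U+\delta)^{\alpha-1}\na U\cdot(\na U-U^{1-\alpha}J).
\]
By Young's inequality and monotone convergence, $U^{\alpha-1}|\na U|^2\mathbf 1_{\{U>0\}}$ is integrable on bounded time intervals. We may thus let $\delta\to0$ in this identity. By the Cauchy--Schwarz inequality, $\na U$ is integrable on such intervals as well. So we may also test \eqref{eq:limit} with $V_*+Y$, after a cut-off, since $\na V_*$ is bounded. Together with the equation for $Y$, this gives $\cE'=-\cD$, where
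\[
 \cD:=d_u\int_{\{U>0\}}U^{\alpha-1}\big|\na U-U^{1-\alpha}J\big|^2+d_u\int_{\{U=0\}}\Sigma|J|^2+\frac1a\int Y_\tau^2.
\]

\emph{Step 3: The distant past.} Since $\cE$ is bounded, there are $\tau_k\to-\infty$ with $\cD(\tau_k)\to0$. Along a subsequence, $U(\cdot,\tau_k)$ converges uniformly to an even function $U_\infty\in\cC$. At the times $\tau_k$, both $U^\alpha\na U-UJ$ and, by \eqref{eq:E}, $E$ tend to zero in $L^2(\R^n)$. Hence $U_\infty$ is stationary, so $U_\infty=U_*$, and $\cE(\tau_k)\to\cF(U_*)$ by dominated convergence. But $\cE$ is nonincreasing and never below $\cF(U_*)$. Therefore $\cE\equiv\cF(U_*)$, $E\equiv0$ and $\cD=0$ a.e. Thus $U(\cdot,\tau)$ is stationary for a.e.\ $\tau$, and Lemma \ref{lem:profile} concludes the proof.
\end{proof}

\section{A priori estimates near a hot spot}\label{sec:apriori}
In this section the hypotheses of Theorem \ref{thm:persist} are in force.

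\subsection{The setting}\label{sec:setting}
If $\Om$ is a box, we pass by even reflection to the torus $X=\R^n/\prod_i2L_i\Z$. This multiplies volume and masses by $2^n$ and divides $G(\cdot,0)$ by $2^n$, so it affects neither $R(0)$ nor the form of \eqref{eq:main}. Even solutions in a symmetric interval are covered by this case. In the remaining case we have $n\ge2$ and put $X=\Ombar$. From now on $A$, $B$, $G$, $m$ and $q$ refer to $X$, and $|x-y|$ is the distance in the torus or in $\R^n$, respectively.

\paragraph{The heat kernel.}
The (Neumann) heat kernel $K_t$ of $X$ obeys the Gaussian bounds
\begin{equation}\label{eq:gauss}
 |\na_x^jK_t(x,y)|\le C\big(1+t^{-\frac{n+j}2}\big)e^{-c|x-y|^2/t},\qquad j=0,1,2,\quad t>0.
\end{equation}
For smooth domains see \cite{eidelman_ivasishen}; on the torus, $K_t$ is the periodization of $\Gamma_t$. We need the following consequences, where $\ell\in(0,1]$ is arbitrary and $r_1>0$ is small and fixed:
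\begin{align}
 \int_0^\infty e^{-t}|\na_xK_t(x,y)|\,dt&\le C|x-y|^{1-n},\label{K1}\\
 \int_{\ell^2}^\infty e^{-t}|\Delta_xK_t(x,y)|\,dt&\le C(\ell+|x-y|)^{-n},\label{K2}\\
 \int_0^\infty\big|e^{-t}\na_xK_t(x,y)-\na\Gamma_t(x-y)\big|\,dt&\le C|x-y|^{2-n}\qquad\text{if }|x|,|y|\le r_1.\label{K3}
\end{align}
The first two follow by integration, except that for \eqref{K1} with $n=1$ one uses the explicit kernel and $\int_0^\infty e^{-t}|\Gamma_t'(x)|\,dt=\frac12e^{-|x|}$. For \eqref{K3}, note that near the origin $K_t(x,y)-\Gamma_t(x-y)$ is a bounded solution of the heat equation that vanishes at $t=0$. Its derivatives are thus bounded there. If $n=1$, it is an even function of $x-y$, so that its gradient is $O(|x-y|)$. Finally, $\int_0^\infty(1-e^{-t})|\na\Gamma_t(x)|\,dt\le C|x|^{2-n}$ for $|x|\le1$.

\paragraph{Constants.}
We put
\[
 m_*:=\frac1{G(0,0)},\qquad a:=\mu_u\big(R(0)-1\big)>0,\qquad q_*:=am_*,\qquad w_*:=q_*G(\cdot,0).
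\]
Then $w_*(0)=a$ and $q_*=\mu_u(\kappa|X|-m_*)$. Let $U_*$ be the profile from Lemma \ref{lem:profile} for these values of $a$ and $m_*$. Let $\omega_n$ be the area of the unit sphere in $\R^n$, with $\omega_1=2$, and set
\[
 \gamma:=\frac{2-n+n\alpha}4\in\Big(0,\frac12\Big],\qquad Q:=\frac{q_*}{2\omega_n},\qquad
 c_S:=\begin{cases}1-\alpha,&\alpha<1,\\ \frac12,&\alpha=1,\end{cases}\qquad c_1:=\frac{c_SQ}8.
\]
We fix $L\ge1$ so large that $c_1L\ge2\gamma$ and $\int_{|y|<L}U_*\ge\frac34m_*$, and we write $\delta_L:=a\sup_{|y|\ge L}|y|^nU_*(y)$. Enlarging $L$ if necessary, we choose a radial envelope $\Theta$ as follows.
\begin{itemize}
\item If $\alpha>0$, we require $\operatorname{supp}U_*\subset\{|y|<L\}$, so that $\delta_L=0$. We take $\Theta$ with $\Theta=1+\max U_*$ on $\{|y|\le2L\}$.
\item If $\alpha=0$, we require $\delta_L+\frac\gamma L<\frac{Q\gamma}4$, and $U_*(y)<e^{-c_1|y|}$ for $|y|\ge L$. This is possible since $c_1<\frac{q_*}2$. We take $\Theta=Ce^{-c_1|y|/2}$, with $C\ge1$ so large that $\Theta\ge2U_*$.
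\end{itemize}

\paragraph{Initial data.}
The width $\eps$ of the hot spot is defined by
\[
 \chi=\eps^{-4\gamma}=\eps^{n-2-n\alpha}.
\]
On $X$ we let
\[
 u_\eps(x):=\eps^{-n}U_*(|x|/\eps),\qquad v_\eps:=aA^{-1}u_\eps,\qquad w_\eps:=B^{-1}v_\eps.
\]
Then $\int_Xu_\eps=m_*+O(\eps^2)$. The Green functions of $A$ and $B$ have positive lower bounds, so $v_\eps\ge c_0$ and $w_\eps\ge c_0$ with some $c_0>0$ independent of small $\eps$. We consider positive, even initial data of class $C^2$ that satisfy the boundary conditions, if any, and
\begin{equation}\label{init}
 \norm[\infty]{u_0-u_\eps}+\norm[C^2]{v_0-v_\eps}+\norm[C^2]{w_0-w_\eps}<\eps^2,\qquad
 \eps^{n+1}\norm[\infty]{\na u_0}<1+\norm[\infty]{\na U_*}.
\end{equation}
These conditions are open. They are met by $v_0=v_\eps$, $w_0=w_\eps$ and a mollification $u_0$ of $u_\eps+\frac12\eps^2$. This triple is even in each variable on the torus, and radial in a ball.

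By the standard fixed point argument (cf.\ \cite[Thm.~3.1]{horstmann_winkler} and \cite[Sec.~2]{hu_lankeit}), there is a unique nonnegative classical solution on a maximal interval $[0,\Tmax)$. If $\norm[\infty]u+\norm[W^{1,\infty}]v+\norm[\infty]w$ stays bounded, then $\Tmax=\infty$. By uniqueness, the solution inherits the symmetries of the data.

\paragraph{The bootstrap hypothesis.}
In Lemmata \ref{lem:amp}--\ref{lem:outer} we suppose that $T\in[0,\Tmax)$, that $\eps$ is sufficiently small, and that
\begin{equation}\label{H}
 u\le\eps^{-n}\Theta(|x|/\eps)+\eps^\gamma\quad\text{and}\quad|m-m_*|+\norm[\infty]{w-w_*}\le\eps^{\gamma/2}\qquad\text{on }[0,T].
\end{equation}
All constants, the required smallness of $\eps$, and the symbols $O(\cdot)$ and $o(\cdot)$ for $\eps\to0$ are uniform with respect to $T$, $t\in[0,T]$, $x\in X$ and the data in \eqref{init}.

It is convenient to give the solution a past. We put $f:=uw$ for $t\ge0$ and $f:=au_\eps$ for $t<0$. By \eqref{H},
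\begin{equation}\label{eq:f}
 0\le f\le C\big(\eps^{-n}\Theta(|x|/\eps)+\eps^\gamma\big)\qquad\text{on }(-\infty,T].
\end{equation}
The variation-of-constants formula gives
\begin{align}
 v(x,t)&=\int_0^\infty\!\!\int_Xe^{-\sigma}K_\sigma(x,y)f(y,t-\sigma)\,dy\,d\sigma+\tilde v(x,t),\label{rep:v}\\
 w(x,t)&=\int_0^\infty\!\!\int_Xk_\sigma(x,y)f(y,t-\sigma)\,dy\,d\sigma+\tilde w(x,t),\label{rep:w}
\end{align}
where
\[
 k_\sigma:=\beta\int_0^\sigma e^{-s-\mu_w(\sigma-s)}K_{s+d_w(\sigma-s)}\,ds\ge0,\qquad\int_0^\infty k_\sigma\,d\sigma=G.
\]
Here $(\tilde v,\tilde w)$ solves \eqref{sys:v}, \eqref{sys:w} without the term $uw$, with initial value $(v_0-v_\eps,w_0-w_\eps)$. Since $\Delta$ commutes with the heat semigroup, $\tilde v$, $\tilde w$, their Laplacians, and hence also their gradients, are $O(\eps^2)$.

\subsection{Estimating $\int u$ and $w$}
As $n\le3$, the virus density hardly distinguishes the hot spot from a point source. This leads to a closed equation for its strength.

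\begin{lemma}\label{lem:amp}
On $[0,T]$ we have $\norm[C^{1/2}]w\le C$ and $|m-m_*|+\norm[\infty]{w-w_*}\le C\eps^\gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:gauss}, the symmetry of $K_t$ and interpolation,
\begin{equation}\label{eq:k}
 \norm[C^{1/2}(X\times X)]{k_\sigma}\le C\sigma\big(1+\sigma^{-\frac n2-\frac14}\big)e^{-c\sigma},
\end{equation}
which is integrable over $(0,\infty)$. With \eqref{eq:f} and \eqref{rep:w}, this proves the first claim. Since $\gamma\le\frac12$, both $\int_X|y|^{1/2}f\,dy$ and $\int_X|y|^{1/2}u\,dy$ are $O(\eps^\gamma)$. Writing $p:=q-q_*$, we thus obtain from \eqref{rep:w} and \eqref{eq:masses} that
\begin{equation}\label{eq:wm}
\begin{aligned}
 w(x,t)-w_*(x)&=\int_0^tk_\sigma(x,0)\,p(t-\sigma)\,d\sigma+O(\eps^\gamma),\\
 m(t)-m_*&=-\int_0^te^{-\mu_u\sigma}p(t-\sigma)\,d\sigma+O(\eps^2).
\end{aligned}
\end{equation}
Likewise $q(t)=m(t)w(0,t)+O(\eps^\gamma)$. By \eqref{H}, $|m-m_*|\,|w(0,t)-a|\le\eps^\gamma$, and so
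\[
 p=a(m-m_*)+m_*\big(w(0,\cdot)-a\big)+O(\eps^\gamma).
\]
Inserting \eqref{eq:wm}, we arrive at the renewal equation
\[
 p=\Lambda*p+O(\eps^\gamma)\quad\text{on }[0,T],\qquad\Lambda(\sigma):=m_*k_\sigma(0,0)-ae^{-\mu_u\sigma}.
\]
The nonnegative function $m_*k_\sigma(0,0)$ has integral one. Hence the Laplace transform of $\Lambda$ satisfies
\[
 \operatorname{Re}\hat\Lambda(\lambda)\le1-\operatorname{Re}\frac a{\lambda+\mu_u}<1\qquad\text{for }\operatorname{Re}\lambda\ge0.
\]
The Paley--Wiener theorem (\cite[Ch.~2, Thm.~4.1]{GLS}) states that a kernel in $L^1(0,\infty)$ whose transform omits the value $1$ in this half-plane has a resolvent in $L^1(0,\infty)$. Therefore $|p|\le C\eps^\gamma$, with $C$ independent of $T$, and \eqref{eq:wm} completes the proof.
\end{proof}

\subsection{Estimating $u$ in the core}
The Liouville property turns the crude bound in \eqref{H} into a precise description.

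\begin{lemma}\label{lem:core}
There is $\theta\in(0,\frac12]$ such that on $[0,T]$ we have $\norm[C^\theta]u\le C\eps^{-n-\theta}$ and $\norm[\infty]{u-u_\eps}=o(\eps^{-n})$.
\end{lemma}
\begin{proof}
Since $\norm[\infty]f\le C\eps^{-n}$ and $\norm[1]f\le C$, \eqref{K1} and \eqref{rep:v} give $|\na v|\le C\eps^{1-n}$. For $t_0\in[0,T]$ let
\[
 U^\eps(y,\tau):=\eps^nu(\eps y,t_0+\eps^2\tau),\qquad J^\eps(y,\tau):=\eps^{n-1}(\na v)(\eps y,t_0+\eps^2\tau).
\]
By the choice of $\eps$, for $-t_0/\eps^2<\tau\le0$ we have
\begin{equation}\label{eq:scaled}
 U^\eps_\tau=d_u\na\cdot(\na U^\eps-\Sigma^\eps J^\eps)+O(\eps^2),\qquad\Sigma^\eps:=\frac{U^\eps}{(\eps^n+U^\eps)^\alpha}.
\end{equation}
Here $U^\eps$, $J^\eps$ and, because $\alpha\le1$, also $\Sigma^\eps$ are bounded. The initial values are uniformly Lipschitz continuous. The boundary of $X/\eps$, if present, is uniformly smooth, and there is no flux through it. The local H\"older estimates for equations in divergence form (\cite{LSU,porzio_vespri}) therefore bound $U^\eps$ in $C^{\theta,\theta/2}$ for some $\theta\in(0,\frac12]$. This is the first claim. We extend $U^\eps$ to earlier times by its initial value, which preserves the bound.

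If the second claim were false, there would be a sequence $\eps\to0$, with solutions satisfying \eqref{H} and times $t_0$, along which $\sup_y|U^\eps(y,0)-U_*(y)|$ is bounded away from zero. Passing to a subsequence, we have $-t_0/\eps^2\to\tau_0\in[-\infty,0]$, and $U^\eps\to U$ locally uniformly in $\R^n\times(-\infty,0]$. The limit is even and uniformly H\"older continuous. By \eqref{H} it satisfies $0\le U\le\Theta$ and $\int U=m_*$, and the convergence at $\tau=0$ is uniform in $y$. If $\tau_0$ is finite, then $U=U_*$ for $\tau\le\tau_0$.

By Lemma \ref{lem:amp}, $\eps^nf(\eps y,t_0+\eps^2\tau)\to aU(y,\tau)$ for all $y$ and all $\tau\le0$. We differentiate \eqref{rep:v}. By \eqref{K1}, the region outside the ball of radius $r_1$, and the part of $f$ that is bounded by $C\eps^\gamma$ in \eqref{eq:f}, contribute $o(1)$ to $J^\eps$. In what remains, \eqref{K3} allows us to replace $e^{-\sigma}\na_xK_\sigma$ by $\na\Gamma_\sigma$, with an error $O(\eps)$ for bounded $y$. Dominated convergence, based on \eqref{eq:GammaN}, now shows that $J^\eps\to J$ pointwise for $\tau>\tau_0$, with $J$ as in \eqref{eq:limit}.

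If $\alpha<1$, then $\Sigma^\eps\to U^{1-\alpha}$. If $\alpha=1$, then $0\le\Sigma^\eps\le1$, $\Sigma^\eps\to1$ in $\{U>0\}$, and $\Sigma^\eps\le\eps^\gamma$ in $\{\Theta=0\}$. In this case we let $\Sigma$ be a weak-$*$ limit. Passing to the limit in \eqref{eq:scaled}, we obtain \eqref{eq:limit} for $\tau>\tau_0$. For $\tau<\tau_0$ it holds with $\Sigma=U_*^{1-\alpha}\mathbf 1_{\{U_*>0\}}$, because $U_*$ is stationary. As $U$ is continuous, it also holds across $\tau=\tau_0$. Lemma \ref{lem:liouville} yields $U(\cdot,0)=U_*$, a contradiction.
\end{proof}

\subsection{Estimating $\na v$ and $\Delta v$}
We now show that the drift points towards the hot spot near the origin, and has positive divergence far from it.

\begin{lemma}\label{lem:field}
There is $r_0\in(0,\frac12)$, with $2r_0<r_1$, such that on $[0,T]$, writing $r=|x|$,
\begin{align}
 -\partial_rv&\ge Qr^{1-n}&&\text{for }L\eps\le r\le2r_0,\label{F1}\\
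 \Delta v&\ge c_0-au_\eps-o(1)\,r^{-n}&&\text{for }r\ge L\eps.\label{F2}
\end{align}
\end{lemma}
\begin{proof}
Let $\br x:=\eps+|x|$ and $g:=f-au_\eps$. Then $v-v_\eps$ is given by \eqref{rep:v} with $g$ in place of $f$. By Lemmata \ref{lem:amp} and \ref{lem:core}, $\norm[\infty]g=o(\eps^{-n})$ and $\norm[C^\theta]g\le C\eps^{-n-\theta}$. Together with \eqref{eq:f} and the decay of $\Theta$, this yields $\eta=\eta(\eps)\in[\eps,1]$ with $\eta\to0$ and
\[
 |g(y,t)|\le\eta\,\eps\br y^{-n-1}+C\eps^\gamma\qquad\text{for }y\in X,\ t\le T.
\]
Note that $\int_X\eps\br y^{-n-1}dy\le C$, and that $\br y\ge\frac12\br x$ if $|x-y|\le\frac12\br x$. Splitting the integral at $|x-y|=\frac12\br x$, we obtain from \eqref{K1} that
\begin{equation}\label{eq:grad}
 |\na(v-v_\eps)|\le C\eta\br x^{1-n}+C\eps^\gamma=o(1)\br x^{1-n}.
\end{equation}
For the Laplacian we also split the time integral, at $\sigma=\ell^2$ with
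\[
 \ell:=\eps\big(\eta\,\eps^n\br x^{-n}\big)^{1/\theta}\le\eps.
\]
For $\sigma<\ell^2$ we use $\int_X\Delta_xK_\sigma(x,y)\,dy=0$, the H\"older bound for $g$ and \eqref{eq:gauss}. For $\sigma>\ell^2$ we use \eqref{K2}. The result is
\[
 |\Delta(v-v_\eps)|\le C\eps^{-n-\theta}\ell^\theta+C\eta\br x^{-n}\Big(1+\frac\eps{\br x}\log\frac{2\br x}\ell\Big)+C\eps^\gamma\log\frac2\ell.
\]
The first term equals $C\eta\br x^{-n}$. Moreover, $\frac\eps{\br x}\log\frac{2\br x}\ell\le C(1+|\log\eta|)$ and $\log\frac2\ell\le C|\log\eps|$. Hence $|\Delta(v-v_\eps)|=o(1)\br x^{-n}$, and \eqref{F2} follows from $\Delta v_\eps=v_\eps-au_\eps$.

Finally, \eqref{K1}, \eqref{K3}, \eqref{eq:GammaN} and Newton's theorem show that for $L\eps\le r\le r_1$
\[
 -\partial_rv_\eps\ge\frac a{\omega_nr^{n-1}}\int_{|y|<r/\eps}U_*-Cr^{2-n}\ge\Big(\frac32Q-Cr\Big)r^{1-n}.
\]
For small $r_0$, this and \eqref{eq:grad} give \eqref{F1}.
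\end{proof}

\subsection{Estimating $u$ outside the core}
The last estimate comes from a stationary supersolution. It has to join the steep flank of the core to a small background which accounts for the supply of new cells.

\begin{lemma}\label{lem:outer}
On $[0,T]$ we have $u\le\eps^{-n}\Theta(|x|/\eps)+2\eps^{2\gamma}$ in $X$.
\end{lemma}
\begin{proof}
\emph{Step 1: The ansatz.} The function
\[
 H(s):=\log s+\int_0^s\frac{(1+\sigma)^\alpha-1}\sigma\,d\sigma
\]
maps $(0,\infty)$ onto $\R$, and satisfies $H'=1/S$ and $\log s\le H(s)\le\log s+s$. If $z>0$ and $H(\bar u)=\log z$, then $\bar u\le z\le\bar ue^{\bar u}$, and
\begin{equation}\label{eq:S}
 S(\bar u)\ge\frac16\min\{z,1\},\qquad\frac{c_S}{1+z}\le S'(\bar u)\le1.
\end{equation}
For the first inequality, distinguish $\bar u\ge1$ and $\bar u<1$. For $\alpha<1$, the lower bound on $S'$ follows from $S'(s)\ge(1-\alpha)(1+s)^{-\alpha}$. For $\alpha=1$, it follows from $z=\bar ue^{\bar u}$ and $(1+s)^2\le2(1+se^s)$.

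With a constant $s_0>U_*(L)$, we define for $r\ge L\eps$
\[
 P(r):=c_1\chi r^{1-n}\Big(1-\frac{L\eps}{2r}\Big),\qquad\varphi(r):=H(s_0\eps^{-n})-\int_{L\eps}^rP,\qquad b(r):=\eps^{3\gamma}r^{-\gamma}.
\]
If $\alpha>0$, then $U_*(L)=0$. Since $\chi\eps^{2-n}=\eps^{-n\alpha}$, we have $\varphi(2L\eps)=(s_0^\alpha/\alpha-c_2+o(1))\eps^{-n\alpha}$, where $c_2>0$ does not depend on $s_0$. We fix $s_0$ so small that
\begin{equation}\label{eq:phi1}
 \varphi(r)\le-\tfrac12c_2\eps^{-n\alpha}\qquad\text{for }r\ge2L\eps.
\end{equation}
If $\alpha=0$, then $\chi=1/\eps$. We take $s_0:=e^{-c_1L}$ and obtain
\begin{equation}\label{eq:phi0}
 \eps^{-1}e^{-c_1r/\eps}\le e^{\varphi(r)}\le\eps^{-1}e^{-c_1r/(2\eps)}\qquad\text{for }r\ge L\eps.
\end{equation}
Let $\rho\le r$ be a smooth nondecreasing function of $r=|x|$ which equals $r$ for $r\le r_0$ and is constant for $r\ge2r_0$. In $\{r\ge L\eps\}$ we put
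\[
 z:=e^{\varphi(\rho)}+b(\rho),\qquad\psi:=\log z,\qquad\bar u:=H^{-1}(\psi).
\]
Note that $\eps^{3\gamma}\le b(\rho)\le\eps^{2\gamma}$. Since $\na\bar u=S(\bar u)\na\psi$,
\[
 -\na\cdot\big(\na\bar u-\chi S(\bar u)\na v\big)=S(\bar u)\,\cL,\qquad
 \cL:=S'(\bar u)\na\psi\cdot(\chi\na v-\na\psi)+\chi\Delta v-\Delta\psi.
\]
We claim that $\cL\ge\frac12c_0\chi$.

\emph{Step 2: The region $L\eps\le r\le r_0$.} Here $\chi r^{2-n}\ge L$, and $\chi r^{2-n}\to\infty$ uniformly if $\alpha>0$. In particular $P\ge\frac{c_1L}{2r}\ge\frac\gamma r$. With $\vartheta:=e^\varphi/z\in(0,1)$ we have
\[
 p:=-\partial_r\psi=\vartheta P+(1-\vartheta)\frac\gamma r,\qquad\text{so that}\qquad\frac\gamma r\le p\le P\le c_1\chi r^{1-n},
\]
and
\[
 \Delta\psi=-\vartheta\,\frac{c_1\chi L\eps}{2r^{n+1}}-(1-\vartheta)\frac{\gamma(n-2)}{r^2}+\vartheta(1-\vartheta)\Big(P-\frac\gamma r\Big)^2.
\]
From \eqref{F1} and $c_1\le\frac Q2$ we get
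\[
 \na\psi\cdot(\chi\na v-\na\psi)=p\,(-\chi\partial_rv-p)\ge\frac Q2\,p\,\chi r^{1-n}.
\]
As $b\le\min\{1,z\}$, \eqref{eq:S} gives $1-\vartheta=\frac bz\le\frac2{1+z}\le\frac2{c_S}S'(\bar u)$. By the choice of $c_1$, therefore,
\[
 \vartheta(1-\vartheta)\Big(P-\frac\gamma r\Big)^2\le(1-\vartheta)\,pP\le\frac Q4S'(\bar u)\,p\,\chi r^{1-n}.
\]
We combine these estimates with $p\ge\gamma/r$, \eqref{F2} and $au_\eps\le\delta_Lr^{-n}$, and find
\begin{equation}\label{eq:L}
 \frac{r^n}\chi\big(\cL-c_0\chi\big)\ge\frac{Q\gamma}4S'(\bar u)+\vartheta\,\frac{c_1L\eps}{2r}-\delta_L-\frac\gamma{\chi r^{2-n}}-o(1).
\end{equation}
If $\alpha=0$, then $S'=1$, and the right-hand side is positive by the choice of $L$. If $\alpha>0$, the last three terms are $o(1)$. Where $e^\varphi\le1$, we have $z\le2$, and the first term is at least $Q\gamma c_S/12$. Where $e^\varphi>1$, we have $\vartheta\ge\frac12$ and, by \eqref{eq:phi1}, $r\le2L\eps$, so the second term is at least $c_1/8$. In every case $\cL\ge c_0\chi$.

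\emph{Step 3: The region $r\ge r_0$.} By \eqref{eq:phi1} or \eqref{eq:phi0}, the function $e^{\varphi(\rho)}$ and its first two derivatives are smaller than any power of $\eps$ here. Hence $|\na\psi|^2+|\Delta\psi|\le C$. As $\psi$ is nonincreasing in $r$ and constant for $r\ge2r_0$, \eqref{F1} gives $\na\psi\cdot\na v\ge0$. By \eqref{F2}, $\cL\ge(c_0-o(1))\chi-C$. This proves the claim.

\emph{Step 4: Comparison.} By \eqref{eq:S},
\[
 d_uS(\bar u)\,\cL\ge\frac{d_uc_0}{12}\,\eps^{3\gamma}\chi=\frac{d_uc_0}{12}\,\eps^{-\gamma}>\mu_u\kappa.
\]
Thus in $\{r>L\eps\}$, $\bar u$ is a supersolution and $u$ is a subsolution of the scalar equation
\[
 \phi_t=d_u\na\cdot\big(\na\phi-\chi S(\phi)\na v\big)+\mu_u\kappa,
\]
in which $\na v$ and $\Delta v$ are bounded. Both satisfy the Neumann condition on $\partial X$, if there is a boundary. On $\{r=L\eps\}$ we have $\bar u\ge s_0\eps^{-n}>u$ by Lemma \ref{lem:core}. Initially $u_0\le u_\eps+\eps^2\le\bar u$. Indeed, for $\alpha>0$ we have $u_\eps=0$ in this region and $\bar u\ge\frac16\eps^{3\gamma}$, and for $\alpha=0$ we use $\bar u=z$ and \eqref{eq:phi0}. The comparison principle gives
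\[
 u\le\bar u\le e^{\varphi(\rho)}+\eps^{2\gamma}\qquad\text{for }r\ge L\eps.
\]
By \eqref{eq:phi1} or \eqref{eq:phi0}, this proves the lemma for $r\ge2L\eps$. For $r\le2L\eps$ it follows from Lemma \ref{lem:core}, since $\Theta-U_*$ has a positive minimum on $\{|y|\le2L\}$.
\end{proof}

\subsection{Closing the estimates. Proof of Theorem \ref{thm:persist}}
Both parts of \eqref{H} have now been improved, with constants that do not depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm:persist}]
Let $\chi$ be large, that is, let $\eps$ be small. Let $\mathcal O$ be the set of positive data that satisfy \eqref{init}; in a box this refers to their even extensions, and in a smooth domain we admit even data only. By \eqref{eq:k}, $\norm[\infty]{w_\eps-w_*}\le C\eps^{1/2}$, so \eqref{H} holds strictly at $t=0$. If \eqref{H} holds on $[0,T]$, then by Lemmata \ref{lem:amp} and \ref{lem:outer} it holds strictly there. By continuity, it is valid for every $T<\Tmax$. Consequently $u$ and $w$ are bounded, and by \eqref{rep:v} and \eqref{K1} so are $v$ and $\na v$. Hence $\Tmax=\infty$.

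Since $\eps^\gamma=\chi^{-1/4}$, Lemmata \ref{lem:amp} and \ref{lem:outer} yield \eqref{eq:main}. The lower bound for $w$ follows from the positivity of $G(\cdot,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Parts (i) and (ii) follow from Theorems \ref{thm:clear} and \ref{thm:persist}, because $R_*=R(0)$ in a box and $\mathcal O$ contains radial data in a ball. For (iii) we apply \eqref{eq:point} to a fixed smooth radial function with small support and $\varphi(0)=1$. This bounds $G(0,0)$ from below, uniformly in all large dilates. Hence $R(0)=\kappa|\Om|G(0,0)\to\infty$.
\end{proof}

\section{Steady states in generic domains. Proof of Proposition \ref{prop:generic}}\label{sec:generic}
Finally, we look for steady states in which $v$ and $w$ are of order $1/\chi$. In the limit $\chi\to\infty$, every nonconstant state of this kind turns out to have $R_0<1$.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
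Let $\delta:=1/\chi$ and $\kappa_1:=\mu_w/\beta$, so that $R_0=\kappa/\kappa_1$. We set
\[
 W=s+\tilde W,\qquad u=\frac{ABW}W,\qquad v=\delta BW,\qquad w=\delta W.
\]
Here $s>0$, and $\tilde W$ is a small element of the space of mean-free functions in $C^{6+\frac12}(\Ombar)$ with $\partial_\nu\Delta^j\tilde W=0$ on $\partial\Om$ for $j=0,1,2$. All three components are positive, and they form a steady state if and only if
\begin{equation}\label{eq:stat}
 d_u\na\cdot\big(\na u-S(u)\na BW\big)+\mu_u(\kappa-u)-\delta ABW=0.
\end{equation}
The mean value of this equation reads
\begin{equation}\label{eq:kappa}
 \kappa=\frac1{|\Om|}\io u+\frac{\delta\kappa_1s}{\mu_u}.
\end{equation}
Its mean-free part is an equation $F(\tilde W,s,\delta)=0$ in $C^{\frac12}(\Ombar)$, where $F$ is smooth, does not depend on $\kappa$, and satisfies $F(0,s,\delta)=0$. The derivative $F_{\tilde W}(0,s,0)$ is a compact perturbation of an isomorphism between the mean-free spaces. On an eigenfunction with eigenvalue $\lambda>0$ it acts as multiplication by
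\[
 \frac{d_uS(\kappa_1)\lambda(\mu_w+d_w\lambda)}\beta\Big(1-\frac{s_\lambda}s\Big),\qquad
 s_\lambda:=\frac{(\mu_u+d_u\lambda)(\mu_w+d_w+d_w\lambda)}{d_uS(\kappa_1)(\mu_w+d_w\lambda)}.
\]
For large $\lambda$, $s_\lambda$ increases strictly to infinity. We can thus choose a simple eigenvalue $\lambda$, with eigenfunction $e$, such that the kernel at $s=s_\lambda$ is spanned by $e$. The multiplier crosses zero transversally. As in the proof of the Crandall--Rabinowitz theorem \cite{CR}, we write $\tilde W=\xi(e+\phi)$ with $\phi\perp e$ and apply the implicit function theorem to $F/\xi$. This gives solutions $(\phi,s)$ that depend continuously on $(\xi,\delta)$ near $(0,0)$. We define $\kappa(\xi,\delta)$ by \eqref{eq:kappa}.

Fix a small $\xi_0>0$ and consider $(\xi,\delta)=(\xi_0,0)$. Then $u$ is not constant, for otherwise $W$ would be a positive, nonconstant eigenfunction of $AB$. The compact self-adjoint operator $\sqrt u\,(AB)^{-1}\sqrt u$ has a positive kernel and the positive eigenfunction $\sqrt u\,W$ with eigenvalue $1$. Its norm is therefore $1$. Testing with $\sqrt u$ and expanding $u$ in eigenfunctions, we obtain
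\[
 \io u\ge\io u\,(AB)^{-1}u>\frac1{\kappa_1|\Om|}\Big(\io u\Big)^2.
\]
Hence $\kappa(\xi_0,0)<R_1\kappa_1$ for some $R_1\in(0,1)$. For all small $\delta>0$ we then have $\kappa(\xi_0,\delta)<R_1\kappa_1$, whereas $\kappa(0,\delta)>\kappa_1$. By continuity, $\kappa(\cdot,\delta)$ takes every value in $[R_1\kappa_1,\kappa_1]$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{bai_li_liu_luo}
X.~Bai, F.~Li, S.~Liu, and X.~Luo.
\newblock Improved global boundedness criteria via refined bootstrap estimates for a quasilinear chemotaxis--May--Nowak system.
\newblock arXiv:2610.33657, 2026.

\bibitem{BPTW}
N.~Bellomo, K.~J. Painter, Y.~Tao, and M.~Winkler.
\newblock Occurrence vs.\ absence of taxis-driven instabilities in a May--Nowak model for virus infection.
\newblock {\em SIAM J. Appl. Math.}, 79(5):1990--2010, 2019.

\bibitem{bellomo_tao}
N.~Bellomo and Y.~Tao.
\newblock Stabilization in a chemotaxis model for virus infection.
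\newblock {\em Discrete Contin. Dyn. Syst. Ser. S}, 13:105--117, 2020.

\bibitem{bonhoeffer}
S.~Bonhoeffer, R.~M. May, G.~M. Shaw, and M.~A. Nowak.
\newblock Virus dynamics and drug therapy.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 94(13):6971--6976, 1997.

\bibitem{CHVY}
J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao.
\newblock Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics.
\newblock {\em Invent. Math.}, 218:889--977, 2019.

\bibitem{chen_et_al}
X.~Chen, J.~Hao, X.~Wang, Y.~Wu, and Y.~Zhang.
\newblock Stability of spiky solution of Keller--Segel's minimal chemotaxis model.
\newblock {\em J. Differential Equations}, 257:3102--3134, 2014.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
\newblock Bifurcation from simple eigenvalues.
\newblock {\em J. Funct. Anal.}, 8:321--340, 1971.

\bibitem{eidelman_ivasishen}
S.~D. Eidel'man and S.~D. Ivasishen.
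\newblock Investigation of the Green matrix for a homogeneous parabolic boundary value problem.
\newblock {\em Trans. Moscow Math. Soc.}, 23:179--242, 1970.

\bibitem{fuest}
M.~Fuest.
\newblock Boundedness enforced by mildly saturated conversion in a chemotaxis-May--Nowak model for virus infection.
\newblock {\em J. Math. Anal. Appl.}, 472:1729--1740, 2019.

\bibitem{GLS}
G.~Gripenberg, S.-O. Londen, and O.~Staffans.
\newblock {\em Volterra integral and functional equations}.
\newblock Cambridge University Press, 1990.

\bibitem{henry}
D.~Henry.
\newblock {\em Perturbation of the boundary in boundary-value problems of partial differential equations}.
\newblock Cambridge University Press, 2005.

\bibitem{horstmann_winkler}
D.~Horstmann and M.~Winkler.
\newblock Boundedness vs.\ blow-up in a chemotaxis system.
\newblock {\em J. Differential Equations}, 215(1):52--107, 2005.

\bibitem{hu_lankeit}
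B.~Hu and J.~Lankeit.
\newblock Boundedness of solutions to a virus infection model with saturated chemotaxis.
\newblock {\em J. Math. Anal. Appl.}, 468:344--358, 2018. arXiv:1711.01226.

\bibitem{kermack_mckendrick}
W.~O. Kermack and A.~G. McKendrick.
\newblock A contribution to the mathematical theory of epidemics.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{kong_wei_xu}
F.~Kong, J.~Wei, and L.~Xu.
\newblock The existence and stability of spikes in the one-dimensional Keller--Segel model with logistic growth.
\newblock {\em J. Math. Biol.}, 86, 2023.

\bibitem{korobeinikov}
A.~Korobeinikov.
\newblock Global properties of basic virus dynamics models.
\newblock {\em Bull. Math. Biol.}, 66(4):879--883, 2004.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\newblock {\em Linear and quasi-linear equations of parabolic type}.
\newblock American Mathematical Society, 1968.

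\bibitem{lieb_yau}
E.~H. Lieb and H.-T. Yau.
\newblock The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics.
\newblock {\em Comm. Math. Phys.}, 112:147--174, 1987.

\bibitem{martel_merle}
Y.~Martel and F.~Merle.
\newblock A Liouville theorem for the critical generalized Korteweg--de Vries equation.
\newblock {\em J. Math. Pures Appl.}, 79:339--425, 2000.

\bibitem{nowak_may}
M.~A. Nowak and R.~M. May.
\newblock {\em Virus dynamics: mathematical principles of immunology and virology}.
\newblock Oxford University Press, 2000.

\bibitem{pan_wang_hu}
X.~Pan, L.~Wang, and X.~Hu.
\newblock Boundedness and stabilization of solutions to a chemotaxis May--Nowak model.
\newblock {\em Z. Angew. Math. Phys.}, 72, 2021.

\bibitem{porzio_vespri}
M.~M. Porzio and V.~Vespri.
\newblock H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations.
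\newblock {\em J. Differential Equations}, 103:146--178, 1993.

\bibitem{stancevic}
O.~Stancevic, C.~Angstmann, J.~M. Murray, and B.~I. Henry.
\newblock Turing patterns from dynamics of early HIV infection.
\newblock {\em Bull. Math. Biol.}, 75(5):774--795, 2013. Section numbers refer to arXiv:1209.2772.

\bibitem{tao_winkler}
Y.~Tao and M.~Winkler.
\newblock Taxis-driven formation of singular hotspots in a May--Nowak type model for virus infection.
\newblock {\em SIAM J. Math. Anal.}, 53(2):1411--1433, 2021.

\bibitem{wang_wang}
J.~Wang and M.~Wang.
\newblock Global boundedness and finite time blow-up of solutions for a quasilinear chemotaxis-May--Nowak model.
\newblock arXiv:2503.23645, 2025.

\bibitem{winkler}
M.~Winkler.
\newblock Boundedness in a chemotaxis-May--Nowak model for virus dynamics with mildly saturated chemotactic sensitivity.
\newblock {\em Acta Appl. Math.}, 163:1--17, 2019.

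\end{thebibliography}
}

\end{document}
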